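\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}

\title[Discrete metastable diffusions]{Discrete metastable diffusions: comparison with the continuum and Eyring--Kramers expansions with optimal remainder}
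\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the low-lying spectrum of the discrete Witten Laplacian $H_\ve$ on $\ell^2(\ve\Z^d)$ associated with an energy landscape $f$. We first show that the small eigenvalues of $H_\ve$ and of the Witten Laplacian of $\R^d$ agree up to a small relative error, which is controlled by the modulus of continuity of $\nabla f$ at scale $\ve$. No assumption on the critical points is needed. We then prove the Eyring--Kramers formula for all exponentially small eigenvalues of $H_\ve$ when $f$ is a Morse function of class $C^2$, with any number of wells and without genericity or confinement assumptions. If $f\in C^n$ and $D^nf$ has modulus of continuity $\omega$, the prefactors have expansions in powers of $\ve$ with remainder $O(\ve^{(n-2)/2}\omega(\sqrt\ve))$. This remainder is optimal for every $n$ and $\omega$.
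\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the bottom of the spectrum of the discrete Witten Laplacian
\begin{equation}\label{H}
H_\ve=-\ve^2\Delta_\ve+V_\ve,\qquad V_\ve=e^{\frac f{2\ve}}\,\ve^2\Delta_\ve e^{-\frac f{2\ve}},\qquad 0<\ve\ll1,
\end{equation}
where $\Delta_\ve$ is the nearest-neighbor Laplacian of $\ve\Z^d$ and $f:\R^d\to\R$. Its counterpart on $L^2(\R^d)$ is
\begin{equation}\label{Hcont}
\mathcal H_\ve=-\ve^2\Delta+\tfrac14|\nabla f|^2-\tfrac\ve2\Delta f .
\end{equation}
Since the mesh equals the semiclassical parameter, the two operators are not close. Their potentials differ by a quantity of order one wherever $\nabla f\ne0$.

Our starting point is a theorem of Di Ges\`u \cite[Theorem 2.3]{DG}. Suppose that $f$ is a confining Morse function of class $C^3$ with bounded Hessian and exactly two local minima. Then the spectral gap of $H_\ve$ is $\ve Ae^{-E/\ve}(1+O(\sqrt\ve))$, and the constants $A,E$ turn out to be those of $\mathcal H_\ve$. It is suggested in \cite[Remark 2.4]{DG} that $f\in C^4$ should give the error $O(\ve)$, and the case of more wells is postponed there.

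\medskip
\noindent{\bf Brief description of the main results.}
Theorem~\ref{thmA} shows that the agreement between lattice and continuum is a general fact, unrelated to the Morse property. If $\nabla f$ is uniformly continuous, then every small eigenvalue of $H_\ve$ is asymptotically equivalent to the corresponding eigenvalue of $\mathcal H_\ve$. The estimate is uniform in $f$ and in the index of the eigenvalue, and its constants depend only on $d$.

Theorem~\ref{thmB} treats Morse functions. It allows any number of wells, any coincidences among critical values, unbounded Hessians, and landscapes that are unbounded below. To leading order, the exponentially small eigenvalues are those of an explicit finite network. The relative error depends on the regularity of $f$ at the minima and saddles as follows ($0<\alpha\le1$):
\[
\begin{array}{c|c|c|c|c|c}
f& C^2&C^{2,\alpha}&C^3&C^{3,\alpha}&C^4\\ \hline
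\text{error}&o(1)&O(\ve^{\alpha/2})&o(\sqrt\ve)&O(\ve^{(1+\alpha)/2})&\mathrm{const}\cdot\ve+o(\ve)
\end{array}
\]
Every two further derivatives give one more term of the expansion. In particular the error in \cite{DG} is in fact $o(\sqrt\ve)$, and $C^{3,1}$ suffices for $O(\ve)$. Proposition~\ref{propopt} shows that the error terms of both theorems are optimal, and so is the exponent in our growth condition on the Hessian.

\medskip
\noindent{\bf Connection to discrete metastable diffusions and earlier work.}
Up to a factor $-\ve$, the operator $H_\ve$ is equivalent to the generator of a random walk which is reversible for $e^{-f/\ve}$. Such walks were analyzed by potential theory in \cite{BEGK1,BEGK2,BdH}. There the small eigenvalues are obtained under nondegeneracy conditions on the depths of the wells, with error $O(\sqrt\ve|\log\ve|^{3/2})$. Landim, Misturini and Tsunoda \cite{LMT} allow equal depths and prove convergence of the walk to finite Markov chains on a graph of wells. For $f\in C^\infty$, complete expansions were obtained in \cite{thesis} by means of a discrete Witten complex, along the lines of \cite{HKN}.

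For $\mathcal H_\ve$, the generic Morse case is due to \cite{BGK,HKN}, and Michel \cite{Mi} removed the genericity assumption for smooth confining $f$. Degenerate critical points are studied in \cite{ABM,De}, and through capacities and transition times in \cite{AJV,WZ}. The leading asymptotics of eigenvalues of discrete Schr\"odinger operators in a joint continuum and semiclassical limit is the subject of \cite{KPV}. We know of no earlier comparison of $H_\ve$ and $\mathcal H_\ve$ in relative error that does not rest on computing both spectra.

Several of our tools are borrowed. Comparing eigenvalues through averaging and interpolation is classical \cite{Do,BIK}. Our addition is a shift down the gradient of $f$, which makes these maps almost decrease the weighted energy. The labelling of sublevel sets comes from \cite{HKN,HHS}, and the network is a version of the graphs in \cite{LMT,Mi}. Error-function profiles at saddles are used in \cite{BEGK1,DG}, and are corrected to all orders in the continuum in \cite{BLM}. Our lower bound at a saddle is a form of Thomson's principle.

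\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec2} contains the statements and Section~\ref{sec3} some general tools. Theorem~\ref{thmA} is proved in Section~\ref{sec4}, which is independent of Section~\ref{sec3}. Theorem~\ref{thmB} is proved in Section~\ref{sec5}, and Section~\ref{sec6} gives the examples showing optimality.

\section{Precise setting and main results}\label{sec2}

We write $\cN=\{\pm e_1,\dots,\pm e_d\}$ and $\jb p=(1+|p|^2)^{1/2}$. A \emph{bond} $b$ is a pair of neighboring lattice points. With an arbitrary orientation, $\nabla_bu$ is the difference of the values of $u$ at the two ends of $b$. The mean of these values is denoted by $u(b)$.

\subsection{The two operators}
Explicitly, $V_\ve(x)=\sum_{v\in\cN}(e^{-[f(x+\ve v)-f(x)]/2\ve}-1)$. The operator $H_\ve$ is selfadjoint on the domain of $V_\ve$, and the finitely supported functions form a core. For $\psi=ue^{-f/2\ve}$, the squared norm of $\psi$ and the form $\jb{H_\ve\psi,\psi}$ become
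\[
\|u\|^2=\ve^d\sum_{x\in\ve\Z^d}u(x)^2e^{-f(x)/\ve},\qquad
\cD(u)=\ve^d\sum_b e^{-f(b)/\ve}(\nabla_bu)^2 ,
\]
see \cite[Section 2]{DG}. Let $\lambda_k=\lambda_k(\ve)$ be the infimum, over $k$-dimensional spaces of finitely supported functions, of the maximum of $\cD(u)/\|u\|^2$. This is the $k$-th eigenvalue of $H_\ve$ whenever it lies below the essential spectrum. In the same way, $\Lambda_k=\Lambda_k(\ve)$ is the $k$-th min-max value of
\[
\ve^2\int|\nabla u|^2e^{-f/\ve}\,dx\Big/\int u^2e^{-f/\ve}\,dx
\]
over compactly supported Lipschitz functions. These are the min-max values of $\mathcal H_\ve$.

\subsection{Assumptions and main results}
For $f\in C^1(\R^d)$ set
\[
\eta_f(\ve)=\sup_{|x-y|\le\ve}\frac{|\nabla f(x)-\nabla f(y)|}{\jb{\nabla f(x)}} .
\]
This tends to $0$ with $\ve$ if $\nabla f$ is uniformly continuous. By Gronwall's lemma it is $O(\ve)$ if $|\hess f|\le C\jb{\nabla f}$.

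\begin{theorem}\label{thmA}
There are $\eta_0,C>0$, depending only on $d$, with the following property. If $f\in C^1(\R^d)$, $\ve>0$ and $\eta:=\eta_f(\ve)\le\eta_0$, then for all $k\ge1$, with $1/0=\infty$,
\[
\frac{1-C\eta}{\Lambda_k}-C\ \le\ \frac1{\lambda_k}\ \le\ \frac{1+C\eta}{\Lambda_k}+C .
\]
In particular $\lambda_k=\Lambda_k\,(1+O(\eta+\Lambda_k))$ when $\eta+\Lambda_k$ is small.
\end{theorem}

For example, the Eyring--Kramers laws of \cite{ABM} for Morse--Bott functions and of \cite{De} for degenerate critical points carry over to $H_\ve$ at leading order, whenever $f$ also satisfies $|\hess f|\le C\jb{\nabla f}$. For degenerate $f$ the theorem reduces the lattice problem to the continuous one. We do not solve the latter.

We turn to Morse functions. Let $\cM$ be the set of local minima, $N_0=|\cM|$, and let $\cS$ be the set of \emph{saddles}, meaning critical points of index one.

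\begin{itemize}
\item[\bf(H1)] $f\in C^2(\R^d)$ has only nondegenerate critical points, $\liminf_{|x|\to\infty}|\nabla f(x)|>0$, and $|\hess f|\le C\jb{\nabla f}$ on $\R^d$.
\item[\bf(H2)] For some integer $n\ge2$, $f$ is $C^n$ near each $p\in\cM\cup\cS$, with $D^nf(x)-D^nf(p)=O(\omega(|x-p|))$. Here $\omega\not\equiv0$ is continuous, concave and nondecreasing on $[0,\infty)$, and $\omega(0)=0$.
\end{itemize}
Every $C^n$ function satisfying (H1) has finitely many critical points and satisfies (H2) for some $\omega$. We put
\[
r=r(\ve)=\ve^{(n-2)/2}\,\omega(\sqrt\ve).
\]
By concavity $r\ge c\,\ve^{(n-1)/2}$ for $\ve\le1$.

We now define the network. Enumerate $\cM$ in such a way that $f$ is nondecreasing. Let $W$ be a connected component of $\{f<\sigma\}$, where $\sigma\le\infty$. If $f$ is bounded below on $W$, it attains its infimum there (Lemma~\ref{lemtop}), and we let $m(W)$ be the first element of $\cM$ in $W$. Otherwise we set $m(W)=\partial$, an additional vertex.

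For $s\in\cS$ let $-\mu_s$ be the negative eigenvalue of $\hess f(s)$, with unit eigenvector $\tau_s$. Let $W_s^\pm$ be the component of $\{f<f(s)\}$ containing $s\pm t\tau_s$ for small $t>0$. We regard $s$ as an edge, possibly a loop, between $m(W_s^-)$ and $m(W_s^+)$. Functions $a:\cM\to\R$ are extended by $a(\partial)=0$, and $\nabla_sa=a(m(W_s^+))-a(m(W_s^-))$. The masses and conductances are
\[
w_m=\frac{(2\pi\ve)^{d/2}\,e^{-f(m)/\ve}}{\sqrt{\det\hess f(m)}},\qquad
c_s=\frac{\ve\mu_s}{2\pi}\,\frac{(2\pi\ve)^{d/2}\,e^{-f(s)/\ve}}{\sqrt{|\det\hess f(s)|}} .
\]
Let $\nu_1\le\dots\le\nu_{N_0}$ be the eigenvalues of the form $\sum_sc_s(\nabla_sa)^2$ with respect to $\sum_mw_ma(m)^2$. Finally, put $k_0=2$ if $f$ is bounded below and $k_0=1$ otherwise.

\begin{theorem}\label{thmB}
Assume {\rm(H1)} and {\rm(H2)}. For small $\ve$ the following hold.
\begin{itemize}
\item[(i)] For some $c>0$, the spectrum of $H_\ve$ in $[0,c\ve)$ consists of exactly $N_0$ eigenvalues, counted with multiplicity. If $f$ is bounded below, $\lambda_1=0$.
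\item[(ii)] For $k_0\le k\le N_0$ there are constants $E_k>0$, $A_{k,0}>0$ and $A_{k,j}\in\R$ such that
\begin{equation}\label{EK}
\lambda_k=\ve\,e^{-E_k/\ve}\Big(\sum_{0\le j\le(n-2)/2}A_{k,j}\,\ve^j+O\big(\ve^{(n-2)/2}\omega(\sqrt\ve)\big)\Big).
\end{equation}
\item[(iii)] $E_k$ and $A_{k,0}$ are determined by $\nu_k\sim\ve A_{k,0}e^{-E_k/\ve}$. The coefficient $A_{k,j}$ depends only on the graph and on the Taylor polynomials of order $2j+2$ of $f$ at the points of $\cM\cup\cS$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $f$ be bounded below and $\cM=\{m_0,m_1\}$. The saddles that are not loops have a common height $\sigma^*$, and summing over them,
\[
\nu_2=(w_{m_0}^{-1}+w_{m_1}^{-1})\sum_s c_s,\qquad E_2=\sigma^*-\max\{f(m_0),f(m_1)\}.
\]
This is the formula of \cite{DG}. Note that for unequal depths it is the higher minimum that enters; in the 2021 preprint the two minima are interchanged in this case.
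\end{remark}

\begin{proposition}[Optimality]\label{propopt}\
\begin{itemize}
\item[(i)] For all $d$, $n$ and $\omega$ there are two double wells $f_0,f$ satisfying {\rm(H1)} and {\rm(H2)}, with the same network and the same Taylor polynomials of order $n$ at all critical points, such that $\lambda_2[f]\ge(1+cr)\lambda_2[f_0]$ for small $\ve$.
\item[(ii)] Let $d=1$. For small $\ve$ and $C\ve\le\theta\le1$ there is a double well $f$, depending on $\ve$ and $\theta$, with $\eta_f(\ve)\le C\theta$ and $\Lambda_2\le(1-c\theta)\lambda_2\le e^{-c/\ve}$. Moreover, the additive constant in Theorem~\ref{thmA} cannot be omitted.
\item[(iii)] There is a smooth Morse function on $\R^2$ with a single critical point, which is a minimum, such that $\liminf_{|x|\to\infty}|\nabla f|>0$ and $|\hess f|\le C_\beta\jb{\nabla f}^{1+\beta}$ for every $\beta>0$, while $\lambda_k=0$ for all $k$ and $\ve$, and $\Lambda_2\ge c\ve$ for small $\ve$.
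\end{itemize}
\end{proposition}

By (iii), the condition $|\hess f|\le C|\nabla f|^2$ at infinity, which is customary in the continuum \cite{Mi}, is not sufficient on the lattice.

\subsection{Results on the diffusion operator}
Let $L_\ve$ be the generator of the walk on $\ve\Z^d$ that jumps from $x$ to $x+\ve v$, $v\in\cN$, at rate $\ve^{-1}e^{-[f(x+\ve v)-f(x)]/2\ve}$. The map $u\mapsto ue^{-f/2\ve}$ is a unitary equivalence between $-\ve L_\ve$ and $H_\ve$ \cite[Proposition 2.5]{DG}. Hence we obtain the following.

\begin{corollary}
Under {\rm(H1)} and {\rm(H2)}, the spectrum of $-L_\ve$ below some $c>0$ consists, for small $\ve$, of $N_0$ eigenvalues. The nonzero ones are given by \eqref{EK} without the initial factor $\ve$.
\end{corollary}

\section{General tools}\label{sec3}

In Sections~\ref{sec3} and~\ref{sec5} we assume (H1) and (H2), and $\ve$ is small. The letters $C,c,\gamma$ denote positive constants independent of $\ve$, which may change from line to line. We write $[x]$ for a point of $\ve\Z^d$ closest to $x$.

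\subsection{A path estimate}
\begin{lemma}\label{lempath}
If $x,x'\in\ve\Z^d$ are joined by a curve which lies in a fixed bounded set and on which $f\le H$, then
$|u(x)-u(x')|\le C\ve^{-d}e^{H/2\ve}\cD(u)^{1/2}$.
\end{lemma}
\begin{proof}
The closed lattice cubes meeting the curve form a connected graph with $O(\ve^{-d})$ bonds, on which $f\le H+C\ve$. Apply the Cauchy--Schwarz inequality along a self-avoiding path in this graph.
\end{proof}

\subsection{Laplace sums}\label{sslaplace}
Near $p\in\cM\cup\cS$ we use the variable $z=(x-p)/h$, where $h=\sqrt\ve$. The lattice becomes a translate $\Gamma$ of $h\Z^d$. Put $F(z)=(f(p+hz)-f(p))/\ve$, and let $P$ be obtained in the same way from the Taylor polynomial of order $n$ of $f$ at $p$. Thus
\[
P=q+\sum_{j=1}^{n-2}h^jq_j,\qquad q(z)=\tfrac12z\cdot\hess f(p)z,
\]
with $q_j$ homogeneous of degree $j+2$. Let $\bar q$ be the positive definite form obtained from $q$ by replacing each eigenvalue by its modulus.

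Fix $\delta>0$ so small that the balls of radius $2\delta$ around the critical points are disjoint, $f$ is convex on those around the minima, and
\begin{equation}\label{FP}
|F-q|+|P-q|\le\tfrac18\bar q,\qquad |F-P|\le Cr\jb z^{n+1}\qquad\text{for }|z|\le2\delta/h .
\end{equation}
The second bound follows from (H2) and $\omega(h|z|)\le\jb z\omega(h)$.

\begin{lemma}\label{lemlaplace}
Let $\Omega\supset\{\bar q\le3n\log(1/\ve)\}$. Suppose that on $\Omega\cap\Gamma$
\[
\Psi_h=e^{-\bar q}\sum_{j=0}^{n-2}h^jY_j+O(re^{-\bar q/2}),
\]
where $Y_j$ is a fixed polynomial of parity $(-1)^j$ and $Y_0=1$. Then
\[
h^d\sum_{\Omega\cap\Gamma}\Psi_h=(2\pi)^{d/2}|\det\hess f(p)|^{-1/2}\big(\varphi(\ve)+O(r)\big),
\]
where $\varphi$ is a polynomial determined by $\bar q$ and the $Y_j$, and $\varphi(0)=1$.
\end{lemma}
\begin{proof}
Extending the sum of $Y_je^{-\bar q}$ to all of $\Gamma$ costs $O(\ve^n)$. As in \cite[Proposition 3.3]{DG}, Poisson summation gives $h^d\sum_\Gamma Y_je^{-\bar q}=\int Y_je^{-\bar q}+O(e^{-\gamma/\ve})$, uniformly in the translate. The integral vanishes for odd $j$.
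\end{proof}

For $m\in\cM$ let $\hat w_m=\|\mathbf 1_{B_\delta(m)}\|^2$. By \eqref{FP} and Taylor expansion of $e^{-P}$ in $h$, the lemma applies to $\Psi_h=e^{-F}$. The parity condition holds because $P$ is invariant under $(z,h)\mapsto(-z,-h)$. Hence
\begin{equation}\label{mass}
\hat w_m=w_m\big(\varphi_m(\ve)+O(r)\big),
\end{equation}
where the polynomial $\varphi_m$ depends only on the Taylor polynomial of order $n$ at $m$, and $\varphi_m(0)=1$. Replacing $\delta$ by a smaller constant changes $\hat w_m$ by a factor $1+O(e^{-\gamma/\ve})$.

\subsection{Sublevel sets}
By (H1), $f$ satisfies the Palais--Smale condition. We use two standard facts, see \cite[Chapter I]{Ch}.
\begin{itemize}
\item[(M1)] (Morse lemma with a homeomorphic chart.) A point $x$ with $f(x)=\sigma$ has arbitrarily small neighborhoods $O$ such that $O\cap\{f<\sigma\}$ is empty if $x\in\cM$, has two components if $x\in\cS$, and is connected otherwise. In the last two cases it is dense in $O\cap\{f\le\sigma\}$.
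\item[(M2)] (Deformation lemma.) If $(\sigma,\sigma']$ contains no critical value, then $\{f\le\sigma\}$ is a strong deformation retract of $\{f\le\sigma'\}$.
\end{itemize}
Near $s\in\cS$, the hyperplane $(x-s)\cdot\tau_s=0$ does not meet $\{f<f(s)\}$. After decreasing $\delta$, the two parts of $B_{2\delta}(s)\cap\{f<f(s)\}$ on which $\pm(x-s)\cdot\tau_s>0$ therefore lie in $W_s^\pm$. We fix $\delta_1>0$ such that $|(x-s)\cdot\tau_s|>\delta_1$ on $\partial B_\delta(s)\cap\{f\le f(s)\}$ for all $s\in\cS$.

Let $\sigma_1<\dots<\sigma_I$ be the critical values and $\sigma_{I+1}=\infty$. For $i\le I$ let $\cW_i$ be the set of components of $\{f<\sigma_i\}$. For $W\in\cW_i$ let $\widehat W$ be the component of $\{f<\sigma_{i+1}\}$ containing $W$. Given $a:\cM\to\R$, put
\[
\alpha_W=a(m(W))-a(m(\widehat W)),\qquad W\in\cW_i .
\]

\begin{lemma}\label{lemtop}\
\begin{itemize}
\item[(a)] If $f$ is bounded below on a component $W$ of $\{f<\sigma\}$, $\sigma\le\infty$, then $f\ge c|x|-C$ on $W$. In particular $f$ attains its infimum on $W$, and $W$ is bounded if $\sigma<\infty$. Moreover $\alpha_W=0$ for unbounded $W\in\cW_i$.
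\item[(b)] For $m\in\cM$ we have $a(m)=a(m(\R^d))+\sum_{i}\sum_{W\in\cW_i,\,W\ni m}\alpha_W$.
\item[(c)] For $s\in\cS$ we have $\alpha_{W_s^+}-\alpha_{W_s^-}=\nabla_sa$. For $W\in\cW_i$ we have $|\alpha_W|\le\sum_{f(s)=\sigma_i}|\nabla_sa|$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $|\nabla f|\ge c$ outside some ball. The unit speed descent from $x\in W$ stays in $W$, and so reaches this ball within time $(f(x)-\inf_Wf)/c$. This gives the lower bound. If $W\in\cW_i$ is unbounded, it follows that $m(W)=m(\widehat W)=\partial$.

By (M1), the closures of the sets $W\in\cW_i$ form a locally finite family, and two of them can meet only at saddles of height $\sigma_i$. They cover $\{f\le\sigma_i\}$ except for the minima of height $\sigma_i$, which are isolated points of this set. By (M2), each component of $\{f<\sigma_{i+1}\}$ meets $\{f\le\sigma_i\}$ in a connected set. This set is thus either a single minimum, or a union of closures of sets in $\cW_i$, any two of which are linked by a chain of saddles of height $\sigma_i$.

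(b) If $f(m)=\sigma_j$, it follows that the component $W$ of $\{f<\sigma_{j+1}\}$ containing $m$ has $m(W)=m$. The sum telescopes.

(c) The first claim holds because $\widehat{W_s^+}=\widehat{W_s^-}$. For the second, note that $m(\widehat W)=m(W')$ for some $W'\in\cW_i$ contained in $\widehat W$. If $m(\widehat W)\in\cM$, take the $W'$ containing this point. Otherwise take a $W'$ containing a point where $f<\sigma_1$. Now sum along a chain of distinct saddles from $W$ to $W'$.
\end{proof}

By (b) and (c), the functions with $\nabla_sa=0$ for all $s$ are the constants if $f$ is bounded below, and only $a=0$ otherwise. So the network has exactly $k_0-1$ zero eigenvalues, whatever its positive weights.

\subsection{Eigenvalues of the network}
\begin{lemma}\label{lemnet}
Let $\varphi_p$, $p\in\cM\cup\cS$, be real polynomials with $\varphi_p(0)=1$. Let $\tilde\nu_k$ be the eigenvalues of the network with weights $c_s\varphi_s(\ve)$ and $w_m\varphi_m(\ve)$. For $k_0\le k\le N_0$ there are $E_k>0$ and a function $A_k$, real analytic near $0$ with $A_k(0)>0$, such that
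$\tilde\nu_k=\ve e^{-E_k/\ve}\big(A_k(\ve)+O(e^{-\gamma/\ve})\big)$.
\end{lemma}
\begin{proof}
Replace $\varphi_p(\ve)$ by $\varphi_p(\theta)$, where $\theta$ is an independent small real parameter. All estimates below are uniform in $\theta$. Let $x_1\ge x_2\ge\dots$ be the positive eigenvalues divided by $\ve$, and let $\mathsf e_j$ denote the elementary symmetric functions. If $\mathsf I$ is the $\cS\times\cM$ incidence matrix, the Cauchy--Binet formula gives
\[
\mathsf e_j(x)=\ve^{-j}\sum_{|S|=|M|=j}(\det\mathsf I_{S,M})^2\,\frac{\prod_{s\in S}c_s\varphi_s(\theta)}{\prod_{m\in M}w_m\varphi_m(\theta)}
=e^{-T_j/\ve}\big(\beta_j(\theta)+O(e^{-\gamma/\ve})\big)
\]
for $0\le j\le N_0-k_0+1$. Here $T_j$ is a constant and $\beta_j$ is analytic and positive. Since $\mathsf e_j(x)\asymp x_1\cdots x_j$, we get $x_j\asymp e^{-(T_j-T_{j-1})/\ve}$. These exponents are positive, because each saddle is higher than the minima it joins.

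Let $j_0<j\le j_1$ be a maximal block of indices with a common exponent $E$. For $0\le i\le j_1-j_0$,
\[
\mathsf e_{j_0+i}(x)=x_1\cdots x_{j_0}\,\mathsf e_i(x_{j_0+1},\dots,x_{j_1})\,(1+O(e^{-\gamma/\ve})).
\]
Hence the numbers $e^{E/\ve}x_j$ of the block are the roots of a monic polynomial whose coefficients are within $O(e^{-\gamma/\ve})$ of those of
\[
\sum_{i=0}^{j_1-j_0}(-1)^i\frac{\beta_{j_0+i}(\theta)}{\beta_{j_0}(\theta)}X^{j_1-j_0-i}.
\]
Letting $\ve\to0$, we see that this last polynomial has only positive roots, for all small $\theta$ of either sign. By a theorem of Rellich \cite{Re}, the roots of a monic real-rooted polynomial depending analytically on one real parameter can be labelled analytically. These analytic branches have a fixed order for small $\theta>0$. Since the ordered roots are H\"older continuous functions of the coefficients, the claim follows on setting $\theta=\ve$.
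\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec4}

Replacing $f$ by $f(\ve\,\cdot)/\ve$ reduces the problem to $\ve=1$, without changing $\lambda_k$, $\Lambda_k$ or $\eta$. In this section all constants ultimately depend only on $d$, and $\eta$ is small in terms of them. We use $u$ for compactly supported Lipschitz functions on $\R^d$ and $\phi$ for finitely supported functions on $\Z^d$. Put $g=\nabla f$ and $G=\jb g-1$, so that $G\asymp\min(|g|,|g|^2)$. For $a\in\R$ define
\[
\|u\|_a^2=\int u^2e^{-f+aG},\qquad\cE_a(u)=\int|\nabla u|^2e^{-f+aG}.
\]
Thus the $\Lambda_k$ are the min-max values of $\cE_0(u)/\|u\|_0^2$. Iterating the definition of $\eta$ gives, for $|y-x|\le\rho$,
\begin{equation}\label{slow}
|G(y)-G(x)|+|f(y)-f(x)-g(x)\cdot(y-x)|\le C_\rho\,\eta\,(1+G(x)).
\end{equation}

Let $X$ be the convolution of $g/\jb g$ with a fixed mollifier supported in the unit ball. The derivative of $p\mapsto p/\jb p$ has norm at most $1/\jb p$, so $g/\jb g$ oscillates by $O(\eta)$ on unit balls. Since also $G\le|g|^2/\jb g\le2G$, we get $|X|\le1$ and
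\begin{equation}\label{X}
|DX|\le C\eta,\qquad|X|^2\le4G+C\eta,\qquad G-C\eta(1+G)\le X\cdot g\le2G+C\eta(1+G).
\end{equation}

Our first lemma says that functions of low energy live where $G$ is small.

\begin{lemma}\label{lemhardy}
We have
\[
\int Gu^2e^{-f}\le C\eta\|u\|_0^2+C\cE_0(u),\qquad\sum_xG\phi^2e^{-f}\le C\eta\|\phi\|^2+C\cD(\phi).
\]
\end{lemma}
\begin{proof}
Integration by parts gives $\int(X\cdot g)u^2e^{-f}=\int(u^2\operatorname{div}X+2uX\cdot\nabla u)e^{-f}$. The first claim follows from \eqref{X} and $2|uX\cdot\nabla u|\le\frac1{16}|X|^2u^2+16|\nabla u|^2$.

For the second, \eqref{slow} and the convexity of $t\mapsto\cosh\sqrt t$ give
\[
V_1+2d\ge e^{-C\eta(1+G)}\sum_{j=1}^d2\cosh\frac{g_j}2\ge2d\,e^{-C\eta(1+G)}\cosh\frac{|g|}{2\sqrt d}\ge2d\,e^{cG-C\eta}.
\]
Hence $V_1\ge cG-C\eta$. Finally $\cD(\phi)\ge\sum V_1\phi^2e^{-f}$, because $-\Delta_1\ge0$.
\end{proof}

The natural maps between lattice and continuum lose a factor $e^{aG}$ in the energy. To define them, let $\beta(y)=\prod_i(1-|y_i|)_+$ and
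\[
\mathsf Au(x)=\int\beta(y-x)u(y)\,dy,\qquad\mathsf J\phi(y)=\sum_{x\in\Z^d}\beta(y-x)\phi(x).
\]

\begin{lemma}\label{lemAJ}
There is $a=a(d)\ge1$ such that for each $a'\ge a$, with constants depending also on $a'$,
\begin{align*}
\cD(\mathsf Au)&\le(1+C\eta)\cE_a(u),&\|\mathsf Au\|^2&\ge(1-C\eta)\|u\|_{-a}^2-C\cE_a(u),\\
\cE_{-a}(\mathsf J\phi)&\le(1+C\eta)\cD(\phi),&\|\mathsf J\phi\|_{-a'}^2&\ge(1-C\eta)\|\phi\|^2-C\cD(\phi).
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathsf p$ be a probability measure with barycenter $z$, supported in $\{|y-z|\le2\sqrt d\}$. By Jensen's and Hoeffding's inequalities, $0\le\log\int e^{\xi\cdot(y-z)}d\mathsf p(y)\le C\min(|\xi|,|\xi|^2)$. So by \eqref{slow} there is $a_0=a_0(d)$ such that
\begin{equation}\label{avg}
-C\eta(1+G(z))\le\log\int e^{\pm(f-f(z))}d\mathsf p\le a_0G(z)+C\eta ,
\end{equation}
and such that $|f(y)-f(z)|\le a_0(1+G(z))$ for $|y-z|\le2\sqrt d$. We take $a=a_0+2$. If $z_b$ is the midpoint of a bond $b$, then $f(b)=f(z_b)+O(\eta(1+G(z_b)))$ by \eqref{slow}.

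\emph{1) Energies.} For bonds $b$ in the direction $e_j$, oriented positively,
\[
\nabla_b\mathsf Au=\int K_j(y-z_b)\,\partial_ju(y)\,dy,\qquad\partial_j\mathsf J\phi(y)=\sum_{b\parallel e_j}K_j'(y-z_b)\nabla_b\phi ,
\]
where $K_j(y)=\int_{-1/2}^{1/2}\beta(y-te_j)\,dt$ and $K_j'(y)=\mathbf 1_{\{|y_j|<1/2\}}\prod_{i\ne j}(1-|y_i|)_+$. Both kernels are even probability densities whose integer translates sum to $1$ almost everywhere. By Cauchy--Schwarz, \eqref{avg} and \eqref{slow},
\begin{align*}
e^{-f(b)}(\nabla_b\mathsf Au)^2&\le e^{-f(b)}\int K_j(\cdot-z_b)e^{f}\int K_j(\cdot-z_b)|\partial_ju|^2e^{-f}\\
&\le e^{C\eta}\int K_j(\cdot-z_b)|\partial_ju|^2e^{-f+aG}.
\end{align*}
Summing over $b$ proves the bound on $\cD(\mathsf Au)$. The bound on $\cE_{-a}(\mathsf J\phi)$ follows from
\[
|\partial_j\mathsf J\phi|^2\le\sum_{b\parallel e_j}K_j'(\cdot-z_b)(\nabla_b\phi)^2,\qquad\int K_j'(\cdot-z_b)e^{-f-aG}\le e^{C\eta-f(b)}.
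\]

\emph{2) Norms.} Bounding a variance by the Poincar\'e inequality of the cube, we have
\[
(\mathsf Au(x))^2\ge\int\beta(\cdot-x)u^2-C\int_{x+[-1,1]^d}|\nabla u|^2 .
\]
Multiply by $e^{-f(x)}$ and sum over $x$. The measure $\sum_x\beta(y-x)\delta_x$ has barycenter $y$, so by \eqref{avg} the first term contributes at least $e^{-C\eta}\|u\|_{-a}^2$. The second is bounded by $C\cE_a(u)$, since $e^{-f(x)}\le Ce^{-f+aG}$ on $x+[-1,1]^d$.

Similarly, if $Q_y$ is a lattice cube containing $y$,
\[
(\mathsf J\phi(y))^2\ge\sum_x\beta(y-x)\phi(x)^2-C\sum_{b\subset Q_y}(\nabla_b\phi)^2 .
\]
Multiply by $e^{-f(y)-a'G(y)}$ and integrate. For $b\subset Q_y$ this weight is at most $Ce^{-f(b)}$, so the second term is bounded by $C\cD(\phi)$. By \eqref{avg} and \eqref{slow}, the first term contributes at least $\sum\phi^2e^{-f-C\eta-(a'+1)G}$. Now use $e^{-t}\ge1-t$ and Lemma~\ref{lemhardy}.
\end{proof}

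The lost factor is recovered by moving downhill.

\begin{lemma}\label{lemshift}
Let $T=2a+1$, $a'=2T+a+1$ and $\Phi(x)=x-TX(x)$. Then $\Phi$ is a diffeomorphism of $\R^d$, and
\[
\cE_a(u\circ\Phi)\le(1+C\eta)\cE_{-a}(u),\qquad\|u\circ\Phi\|_{-a}^2\ge(1-C\eta)\|u\|_{-a'}^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{X}, $|D\Phi-\mathrm{Id}|\le C\eta$, so $\Phi$ is a diffeomorphism with Jacobian $1+O(\eta)$. By \eqref{slow}, $f-f\circ\Phi=TX\cdot g+O(\eta(1+G))$ and $G\circ\Phi=G+O(\eta(1+G))$. Using \eqref{X} and absorbing the terms $C\eta G$, we obtain
\[
-f+aG\le(-f-aG)\circ\Phi+C\eta,\qquad-f-aG\ge(-f-a'G)\circ\Phi-C\eta .
\]
Both claims follow by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Define $\mathsf Ru=\mathsf A(u\circ\Phi)$ and $\mathsf T\phi=(\mathsf J\phi)\circ\Phi$. These linear maps preserve compact supports. The quantities $\cE_a$ and $\|\cdot\|_a$ increase with $a$, and $\|u\|_{-a'}^2\ge(1-C\eta)\|u\|_0^2-C\cE_0(u)$ by Lemma~\ref{lemhardy}. So Lemmas~\ref{lemAJ} and~\ref{lemshift} give
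\begin{align*}
\cD(\mathsf Ru)&\le(1+C\eta)\cE_0(u),&\|\mathsf Ru\|^2&\ge(1-C\eta)\|u\|_0^2-C\cE_0(u),\\
\cE_0(\mathsf T\phi)&\le(1+C\eta)\cD(\phi),&\|\mathsf T\phi\|_0^2&\ge(1-C\eta)\|\phi\|^2-C\cD(\phi).
\end{align*}
Let $\Lambda>\Lambda_k$ and take a $k$-dimensional space on which $\cE_0\le\Lambda\|\cdot\|_0^2$. If $1-C\eta-C\Lambda>0$, then $\mathsf R$ is injective on this space, and
\[
\frac1{\lambda_k}\ge\frac{1-C\eta-C\Lambda}{(1+C\eta)\Lambda}.
\]
Otherwise this inequality is trivial. Letting $\Lambda\downarrow\Lambda_k$ gives the lower bound of the theorem. The same argument with $\mathsf T$ exchanges the roles of $\lambda_k$ and $\Lambda_k$, and gives the upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec5}

\subsection{General strategy}
We again compare two min-max problems through a pair of linear maps, now between the lattice and the network. Since we compare whole quadratic forms, coincidences among critical values play no role. We need one estimate for the wells and one for the saddles.

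\begin{proposition}\label{propgap}
We have $\lambda_{N_0+1}\ge c\ve$ and $\lambda_k\le e^{-\gamma/\ve}$ for $k\le N_0$. For $u$ in the span $\mathcal V$ of the first $N_0$ eigenfunctions,
\[
\sum_{m\in\cM}\hat w_m\,u([m])^2=(1+O(e^{-\gamma/\ve}))\|u\|^2 .
\]
\end{proposition}

Let $\cD_s$ be the part of $\cD$ coming from the bonds contained in $B_\delta(s)$.

\begin{proposition}\label{propsaddle}
For each $s\in\cS$ there is a polynomial $\varphi_s$ with $\varphi_s(0)=1$, depending only on the Taylor polynomial of order $n$ of $f$ at $s$, such that $\tilde c_s=c_s\varphi_s(\ve)$ has the following properties.
\begin{itemize}
\item[(i)] There is a function $\kappa_s$ on $B_\delta(s)$, equal to $\pm\frac12$ where $\pm(x-s)\cdot\tau_s\ge\delta_1$, such that $|\kappa_s|\le\ve^{-C}$ and $\cD_s(\kappa_s)\le(1+Cr)\tilde c_s$.
\item[(ii)] For fixed points $x^\pm\in W_s^\pm$ and all $u$,
\[
\tilde c_s^{1/2}\,|u([x^+])-u([x^-])|\le(1+Cr)\,\cD_s(u)^{1/2}+Cr\,\cD(u)^{1/2}.
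\]
\end{itemize}
\end{proposition}

These are proved in Subsections~\ref{ssgap} and~\ref{sssaddle}. In Subsection~\ref{ssquasi} we deduce from them the following statement. Put $Q(a)=\sum_s\tilde c_s(\nabla_sa)^2$, and let $\hat\nu_k$ be the eigenvalues of $Q$ with respect to $\sum_m\hat w_ma(m)^2$.

\begin{proposition}\label{propred}
For $k\le N_0$ we have $\lambda_k=(1+O(r))\,\hat\nu_k$. For this, {\rm(H2)} is needed only at the saddles.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (i) follows from Propositions~\ref{propgap} and~\ref{propred}. Define $\tilde\nu_k$ as in Lemma~\ref{lemnet}, with the polynomials from \eqref{mass} and Proposition~\ref{propsaddle}. By \eqref{mass} and min-max, $\hat\nu_k=(1+O(r))\tilde\nu_k$. Hence $\lambda_k=\ve e^{-E_k/\ve}(A_k(\ve)+O(r))$. Expanding $A_k$ and using $\ve^{\lfloor n/2\rfloor}=O(r)$ gives (ii). The first claim of (iii) holds because $\tilde\nu_k=(1+O(\ve))\nu_k$. The second follows by applying the above with $n=2j+2$, since the coefficients of an asymptotic expansion are unique.
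\end{proof}

\subsection{Quasimodes and reduction to the network}\label{ssquasi}
\begin{proof}[Proof of Proposition~\ref{propred}]
\emph{1) Definition of the quasimodes.} Let $W\in\cW_i$ be bounded, and let $B^i$ be the union of the open balls $B_\delta(s)$ over the saddles of height $\sigma_i$. By (M1), the set $\{f\le\sigma_i\}\setminus(B^i\cup\overline W)$ is closed. Choose a bounded open set $O_W\supset\overline W$ whose closure avoids both this set and $\cM\setminus W$. Define $u_W=\mathbf 1_{O_W}$ outside $B^i$, and on each ball $B_\delta(s)$ of $B^i$ let
\[
u_W=\mathbf 1_{\{W=W_s^+\}}\big(\tfrac12+\kappa_s\big)+\mathbf 1_{\{W=W_s^-\}}\big(\tfrac12-\kappa_s\big).
\]
Each $x\in\{f\le\sigma_i\}\setminus B^i$ has a neighborhood, independent of $\ve$, on which $u_W$ equals the constant $\mathbf 1_{\overline W}(x)$. For $x\in\partial B^i$ this follows from the choice of $\delta_1$. By compactness there is $\gamma>0$ such that
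\begin{equation}\label{flat}
\nabla_bu_W=0\quad\text{if }f(b)\le\sigma_i+\gamma\text{ and }b\not\subset B^i .
\end{equation}
For $a:\cM\to\R$ set
\[
u_a=a(m(\R^d))+\sum_iv_i,\qquad v_i=\sum_{W\in\cW_i\text{ bounded}}\alpha_Wu_W .
\]
By Lemma~\ref{lemtop}(a) the sums are finite. The constant term is nonzero only if $f$ is bounded below. In that case $e^{-f/2\ve}$ is square summable and lies in the kernel of $H_\ve$. So $u_a$ is an admissible test function.

\emph{2) Upper bound.} By Lemma~\ref{lemtop}(a),(b), $u_a=a(m)$ on a fixed neighborhood of each $m\in\cM$. Hence
\[
\|u_a\|^2\ge(1-Ce^{-\gamma/\ve})\sum_m\hat w_ma(m)^2 .
\]
By Lemma~\ref{lemtop}(c), $\nabla_bv_i=(\nabla_sa)\nabla_b\kappa_s$ for $b\subset B_\delta(s)\subset B^i$. By \eqref{flat} and the same lemma, all other bonds contribute to $\cD(v_i)$ at most
\[
\ve^{-C}e^{-(\sigma_i+\gamma)/\ve}\sum_{f(s)=\sigma_i}(\nabla_sa)^2\le e^{-\gamma/2\ve}Q(a).
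\]
The balls around the saddles are disjoint. So the triangle inequality and Proposition~\ref{propsaddle}(i) give $\cD(u_a)^{1/2}\le(1+Cr)Q(a)^{1/2}$. By min-max, $\lambda_k\le(1+Cr)\hat\nu_k$.

\emph{3) Lower bound.} For $u$ in the span of the first $k$ eigenfunctions, put $a(m)=u([m])$. By Proposition~\ref{propgap} the map $u\mapsto a$ is injective and almost isometric. We apply Proposition~\ref{propsaddle}(ii) with $x^\pm=m(W_s^\pm)$ whenever this vertex lies in $\cM$. If it is $\partial$, we can choose $x^\pm\in W_s^\pm$ with $f(x^\pm)$ as negative as we like, and
\[
|u([x^\pm])|\le\ve^{-d/2}e^{f([x^\pm])/2\ve}\|u\| .
\]
Summing in $\ell^2(\cS)$ and using $\sum_s\cD_s\le\cD$, we find for any fixed $L$ that
\[
Q(a)^{1/2}\le(1+Cr)\cD(u)^{1/2}+e^{-L/\ve}\|u\| .
\]
Thus $\hat\nu_k^{1/2}\le(1+Cr)\lambda_k^{1/2}+2e^{-L/\ve}$. Since $\hat\nu_k\asymp\nu_k$, Lemma~\ref{lemnet} shows that $\hat\nu_k$ is either $0$ or at least $e^{-C/\ve}$. Taking $L$ large finishes the proof.
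\end{proof}

\subsection{Proof of Proposition~\ref{propgap}}\label{ssgap}
\emph{1) The gap.} Since $\eta_f(\ve)=O(\ve)$, Theorem~\ref{thmA} reduces the first claim to $\Lambda_{N_0+1}\ge c\ve$. We recall the harmonic approximation argument \cite{Si}, which needs only $f\in C^2$. From $|\Delta f|\le C\jb{\nabla f}^2$, the potential in \eqref{Hcont} is at least $\frac18|\nabla f|^2-C\ve$. Also $|\nabla f|$ is at least $c\min(1,\operatorname{dist}(\cdot,\{\nabla f=0\}))$.

Take a quadratic partition of unity that localizes at distance of order $L\sqrt\ve$ from the critical points, where $L$ is a large constant. The error in the IMS formula is at most $C\ve/L^2$. On the exterior piece the potential is at least $(cL^2-C)\ve$. Near a critical point with Hessian eigenvalues $\xi_1,\dots,\xi_d$, the operator differs by $o(\ve)$ from a harmonic oscillator with eigenvalues
\[
\ve\sum_i\big(n_i|\xi_i|+\tfrac12(|\xi_i|-\xi_i)\big),\qquad n_i\in\mathbb N_0 .
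\]
These are at least $\ve\min_i|\xi_i|$, apart from one zero eigenvalue at each minimum. For large $L$, the form is therefore at least $c\ve$ on a subspace of codimension at most $N_0$.

\emph{2) The small eigenfunctions.} The functions $\phi_m=\hat w_m^{-1/2}\mathbf 1_{B_\delta(m)}$ are orthonormal, and $\cD(\phi_m)\le e^{-\gamma/\ve}$. This gives the bound on $\lambda_k$ for $k\le N_0$. By step 1 and the spectral theorem, each $\phi_m$ is exponentially close to $\mathcal V$. Their projections thus form an almost orthonormal basis of $\mathcal V$, and
\[
\sum_m\jb{u,\phi_m}^2=(1+O(e^{-\gamma/\ve}))\|u\|^2,\qquad u\in\mathcal V .
\]
By convexity and Lemma~\ref{lempath}, $|u(x)-u([m])|\le C\ve^{-d}e^{f(x)/2\ve}\cD(u)^{1/2}$ on $B_\delta(m)$. Hence
\[
|\jb{u,\phi_m}-\hat w_m^{1/2}u([m])|\le\|(u-u([m]))\mathbf 1_{B_\delta(m)}\|\le C\ve^{-d}\cD(u)^{1/2}\le e^{-\gamma/\ve}\|u\| .
\]
This proves the last claim. \qed

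\subsection{Proof of Proposition~\ref{propsaddle}}\label{sssaddle}
We may assume $f(s)=0$. We use the notation of Subsection~\ref{sslaplace} and write $\mu=\mu_s$ and $z=(t,y)$, where $t=z\cdot\tau_s$. Then
\[
q=-\tfrac\mu2t^2+q_+(y),\qquad\bar q=\tfrac\mu2t^2+q_+(y),
\]
with $q_+$ positive definite, and
\begin{equation}\label{scale}
\cD_s(u)=\ve^{1+d/2}\,h^{d-2}\sum_{b\subset\{|z|<\delta/h\}}e^{-F(b)}(\nabla_bu)^2 .
\end{equation}
Put $\ell=\log(1/\ve)$, $K=3(n+d+1)$ and
\[
\Omega=\{z:\ \tfrac\mu2t^2\le4K\ell,\ q_+(y)\le K\ell\}.
\]

\emph{1) An almost harmonic profile.} Consider the operator
\[
\cL u(z)=h^{-2}\sum_{v\in\cN}e^{-[P(z+hv)-P(z)]/2}\big(u(z+hv)-u(z)\big).
\]
Its Taylor series in $h$ is $\sum_jh^j\cL_j$, with $\cL_0=\Delta-\nabla q\cdot\nabla$. Each $\cL_j$ is a differential operator with polynomial coefficients and no term of order zero. By the symmetry $(z,h)\mapsto(-z,-h)$, it multiplies parity by $(-1)^j$.

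The odd function $u_0(z)=\sqrt{\mu/2\pi}\int_0^te^{-\mu\xi^2/2}d\xi$ solves $\cL_0u_0=0$. Let $\mathcal P$ be the space of functions $Ye^{-\mu t^2/2}$ with $Y$ a polynomial. Every $\cL_j$ maps $u_0$ and $\mathcal P$ into $\mathcal P$, and
\[
\cL_0(Ye^{-\mu t^2/2})=e^{-\mu t^2/2}\,(\Delta-\nabla\bar q\cdot\nabla-\mu)Y .
\]
On monomials in the eigencoordinates of $\bar q$, the operator in brackets is triangular, with diagonal entries at most $-\mu$. So $\cL_0$ is bijective on $\mathcal P$. We can therefore solve $\cL_0u_j=-\sum_{i=1}^j\cL_iu_{j-i}$ recursively, with $u_j\in\mathcal P$ of parity $(-1)^{j+1}$. Set $U=\sum_{j=0}^{2K}h^ju_j$. Then
\begin{equation}\label{U}
|U-\tfrac12\sgn t|+|\nabla U|\le C\jb z^Ce^{-\mu t^2/2}\ \text{ on }\R^d,\qquad|\cL U|\le h^{2K+1}\ell^Ce^{-\mu t^2/2}\ \text{ on }\Omega ,
\end{equation}
the last bound by Taylor's formula in $h$.

\emph{2) Its energy.} Let $S=h^{d-2}\sum_{b\subset\Omega}e^{-P(b)}(\nabla_bU)^2$. We apply Lemma~\ref{lemlaplace} to
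\[
\Psi_h(z)=\frac\pi\mu\sum_{v\in\cN}e^{-[P(z)+P(z+hv)]/2}\Big(\frac{U(z+hv)-U(z)}h\Big)^2 .
\]
This function is invariant under $(z,h)\mapsto(-z,-h)$ and equals $e^{-\bar q}$ at $h=0$. Its Taylor coefficients in $h$ are polynomials times $e^{-\bar q}$. On $\Omega$ the remainder of order $n-1$ is $O(h^{n-1}e^{-\bar q/2})$. The bonds leaving $\Omega$ contribute $O(\ve^n)$. We obtain a polynomial $\varphi_s$ as in the statement, such that
\begin{equation}\label{S}
\ve^{1+d/2}S=\tilde c_s\,(1+O(r)),\qquad S\asymp1 .
\end{equation}
By \eqref{FP}, the weights $e^{-P(b)}$, $e^{-F(b)}$ and $e^{F(b)-2P(b)}$ are at most $Ce^{-q+\bar q/4}$, and they differ by at most $Cr\jb z^{n+1}e^{-q+\bar q/4}$. Here $z$ is an end of $b$. With \eqref{U} this gives
\begin{equation}\label{S2}
h^{d-2}\sum_{b\subset\Omega}e^{-F(b)}(\nabla_bU)^2=S+O(r),\qquad h^{d-2}\sum_{b\subset\Omega}e^{F(b)-2P(b)}(\nabla_bU)^2=S+O(r).
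\end{equation}

\emph{3) Proof of} (i). Take $\chi\in C_c^\infty((-\delta_1,\delta_1))$ equal to $1$ near $0$, and let
\[
\kappa_s=\chi(ht)\,U+\tfrac12(1-\chi(ht))\sgn t .
\]
This function equals $U$ on $\Omega$ and obeys the first bound in \eqref{U}. So the bonds not contained in $\Omega$ contribute at most $C\ve^{1+d/2}h^d\sum_{\bar q\ge K\ell-1}e^{-\bar q/2}=O(\ve^{1+d/2+n})$ to $\cD_s(\kappa_s)$. Now (i) follows from \eqref{scale}, \eqref{S} and \eqref{S2}.

\emph{4) The flow of $U$.} Summation by parts gives
\[
\mathcal B(u):=h^{d-2}\sum_{b\subset\Omega}e^{-P(b)}\nabla_bU\,\nabla_bu=\sum_{z\in\Omega\cap\Gamma}\zeta(z)u(z),
\]
where $\zeta(z)=h^{d-2}\sum e^{-P(\{z,z'\})}(U(z)-U(z'))$, the sum running over the neighbors $z'\in\Omega$ of $z$. Let $\Omega^\pm$ be the set of points of $\Omega\cap\Gamma$ with $\pm t>0$ that have a neighbor with $\frac\mu2t^2>4K\ell$. Let $\Omega^0$ be the rest of $\Omega\cap\Gamma$.

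On $\Omega$ we have $P=q+o(1)$, so \eqref{U} gives $|\zeta|\le h^{d-1}\ell^Ce^{-q_+(y)}$. If all neighbors of $z$ lie in $\Omega$, then $|\zeta|=h^de^{-P}|\cL U|\le h^{d+2K+1}\ell^C$. At the other points of $\Omega^0$ we have $q_+(y)\ge K\ell-1$. Since $\Omega$ contains at most $h^{-d}\ell^C$ lattice points,
\begin{equation}\label{zeta}
\sum_{\Omega^0}|\zeta|\le\ve^{K-1},\qquad\sum_{\Omega^\pm}|\zeta|\le\ve^{-1}.
\end{equation}
The function $U$ is bounded on $\Omega$ and equals $\pm\frac12+O(\ve^{3K})$ on $\Omega^\pm$. From $\mathcal B(1)=0$ and $\mathcal B(U)=S$ we therefore get
\begin{equation}\label{flux}
\sum_{\Omega^\pm}\zeta=\pm S+O(\ve^{K-1}).
\end{equation}

\emph{5) Proof of} (ii). Put $a^\pm=u([x^\pm])$. Join $z\in\Omega\cap\Gamma$ to $[x^\pm]$ as follows. Move parallel to the $t$-axis until $t=\pm\delta/h$, then straight to $(\pm\delta/h,0)$, then along a fixed curve in $W_s^\pm$ to $x^\pm$, and finally to $[x^\pm]$. On the first piece, \eqref{FP} gives $F\le-\frac78\cdot\frac\mu2t^2+\frac98K\ell$. On the other pieces $f\le-\gamma$. Thus $F\le\frac98K\ell$ on the whole curve, and $F\le-2K\ell$ if $z\in\Omega^\pm$. By Lemma~\ref{lempath},
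\[
|u-a^\pm|\le C\ve^{-d-9K/16}\cD(u)^{1/2}\ \text{ on }\Omega\cap\Gamma,\qquad|u-a^\pm|\le C\ve^{K-d}\cD(u)^{1/2}\ \text{ on }\Omega^\pm .
\]
The first bound holds for both signs, so it also applies to $|a^+-a^-|$. Write $\mathcal B(u)=\sum\zeta\,(u-a^-)$ and use \eqref{zeta} and \eqref{flux}. Since $7K/16\ge n+d+1$, we find
\[
\mathcal B(u)=S\,(a^+-a^-)+O(\ve^n)\,\cD(u)^{1/2}.
\]
On the other hand, Cauchy--Schwarz, \eqref{scale} and the second formula in \eqref{S2} give
\[
|\mathcal B(u)|^2\le(S+Cr)\,\ve^{-1-d/2}\,\cD_s(u).
\]
Together with \eqref{S}, these two relations prove (ii). \qed

\section{Proof of Proposition~\ref{propopt}}\label{sec6}

(i) Let $f_0=(x_1^2-1)^2+x_2^2+\dots+x_d^2$. Let $R$ be the even $C^n$ function with $R(0)=\dots=R^{(n-1)}(0)=0$ and $R^{(n)}=\omega$ on $[0,\infty)$. By concavity, $R(t)\ge c|t|^n\omega(|t|)$. Put
\[
f=f_0+\theta\,\chi(x)R(x_1-1),
\]
where $\chi\ge0$ is a smooth cutoff supported near $e_1$ and equal to $1$ close to $e_1$. For a small fixed $\theta>0$, the functions $f$ and $f_0$ have the same critical points, the same Taylor polynomials of order $n$ there, and the same network.

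They coincide and are smooth near the saddle $0$. So Proposition~\ref{propred}, with $n+2$ in place of $n$, gives for both
\[
\lambda_2=\tilde c_0\,(\hat w_{e_1}^{-1}+\hat w_{-e_1}^{-1})\,(1+o(r)),
\]
with the same $\tilde c_0$. For $f_0$ the two masses are equal. A fixed fraction of $\hat w_{e_1}$ comes from the points with $x_1-1\ge\sqrt\ve$ and $|x-e_1|\le3\sqrt\ve$, and there $(f-f_0)/\ve\ge cr$. Passing from $f_0$ to $f$ therefore multiplies $\hat w_{e_1}$ by at most $1-cr$, and the claim follows.

\medskip
(ii) Let $f_0=(x^2-1)^2$ and $f=f_0-\theta\ve\chi(x)\sin^2(\pi x/\ve)$. Here $\chi\in C_c^\infty(\R)$ is even and nonnegative, equals $1$ near $\pm1$, and vanishes on $[-\frac12,\frac12]$. Then $\eta_f(\ve)\le C(\theta+\ve)$. Since $f=f_0$ on $\ve\Z$, Theorem~\ref{thmB} gives $\lambda_2=(2c_0/w_1)(1+O(\ve))$, where $c_0$ and $w_1$ are the weights of $f_0$ at the points $0$ and $1$.

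In the continuum we use the constants and the odd function $u$ with $u'=e^{f_0/\ve}\mathbf 1_{[-1/2,1/2]}$. By Laplace's method, $J:=\int u'=\ve^2c_0^{-1}(1+O(\ve))$. The energy of $u$ is $\ve^2J$. Its squared norm is at least $\frac12J^2w_1(1+c\theta-C\ve)$, because $e^{-f/\ve}\ge e^{-f_0/\ve}(1+\theta\chi\sin^2(\pi x/\ve))$. Hence $\Lambda_2\le(1-c\theta+C\ve)\lambda_2$, which is the first claim.

For the second, let $f(x)=px$. Then $\eta=0$, $\Lambda_1=p^2/4$ and $\lambda_1=2\cosh(p/2)-2$. So $1/\Lambda_1-1/\lambda_1\to1/12$ as $p\to0$.

\medskip
(iii) Let $f=e^\phi$, where $\phi=x_1^2+(x_2-x_1^2)^2$ is a Rosenbrock valley. The only critical point is a nondegenerate minimum at $0$. Outside a neighborhood of it we have $|\nabla\phi|\ge c$, and everywhere $|x|\le C(1+\phi)$. Hence $|\hess f|\le C_\beta e^{(1+\beta)\phi}\le C_\beta'\jb{\nabla f}^{1+\beta}$. The bound $\Lambda_2\ge c\ve$ follows from the argument in step 1 of Subsection~\ref{ssgap}, which uses only $|\Delta f|\le C\jb{\nabla f}^2$.

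Now fix $\ve$, and for large $\xi\in\ve\Z$ consider the set
\[
Z_\xi=\{(\xi,x_2)\in\ve\Z^2:\ |x_2-\xi^2|\le\ve\xi/2\}.
\]
It contains a point where $\phi\le\xi^2+\ve^2$. Each of the $O(\xi)$ bonds $b$ leaving it ends at a point where $\phi\ge\xi^2+\ve^2\xi^2/4$. For vertical bonds this is clear, and for horizontal bonds it follows from $|x_2-(\xi\pm\ve)^2|\ge\ve\xi$. So $f(b)\ge\frac12e^{\xi^2+\ve^2\xi^2/4}$, and
\[
\cD(\mathbf 1_{Z_\xi})/\|\mathbf 1_{Z_\xi}\|^2\to0\qquad\text{as }\xi\to\infty .
\]
Taking $k$ of these disjoint sets shows that $\lambda_k=0$. \qed

\end{document}
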